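\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\mt}{\mathrm{t}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\No}{\mathrm{N}^{\mathrm{o}}}
\newcommand{\Ns}{\mathrm{N}^{\mathrm{s}}}
\newcommand{\uk}{\underline{k}}

\newtheorem{theointro}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Siegel modular forms and even unimodular lattices]
{Siegel modular forms of genus at most $8$ and isometries of even unimodular lattices}
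\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chenevier and Ta\"ibi extended to genus $8$ the explicit dimension formula for
level $1$ Siegel cusp forms. We give a simpler proof. Its main step is an
identity between the masses of torsion elements in $\Sp_{2g}(\Z)$ and those of
determinant $-1$ isometries of even unimodular lattices of rank $2g+2$. Starting
from Ta\"ibi's earlier results in rank $\leq 6$, it gives the masses of
$\Sp_{14}$ and $\Sp_{16}$ in closed form. The latter are read off Vinberg's
Coxeter diagram for $\II_{17,1}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dimensions of spaces of Siegel cusp forms}

Let $\mathrm{S}_{\uk}(\Gamma_g)$ be the space of cusp forms for
$\Gamma_g=\Sp_{2g}(\Z)$ of weight $\uk=(k_1\geq\dots\geq k_g)$. Its dimension was
studied by Igusa and Tsushima in genus $2$, and by Tsuyumine and
Bergstr\"om--Faber--van der Geer in genus $3$. For $k_g>g$, Ta\"ibi \cite{Ta1}
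expressed it in terms of finitely many rational numbers, the \emph{masses} of the
split classical groups, and evaluated those needed for $g\leq 7$. The following
is the first main theorem of \cite{CT}.

\begin{theointro}[Chenevier--Ta\"ibi]\label{thm1}
For each $g\leq 8$, an explicit formula gives $\dim \mathrm{S}_{\uk}(\Gamma_g)$
for all weights $\uk$ with $k_g>g$.
\end{theointro}

The difficulty lies in ranks $7$ and $8$. According to \cite{CT}, the direct
computation of orbital integrals takes weeks for $\Sp_{14}$ and is out of reach
for $\Sp_{16}$. The proof given there uses Weil's explicit formula to certify
numerically that cusp forms do not exist in several thousand weights. The trace
formula then yields linear systems in $1157$, $992$ and $766$ unknown masses, for
$\Sp_{14}$, $\SO_{16}$ and $\Sp_{16}$, which a computer finds to have full rank.
The other $1755$ masses of $\Sp_{16}$ come from orbital integrals. We replace
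these steps by one identity and by the conjugacy classes of Weyl groups.

\subsection{An identity between symplectic and orthogonal masses}

For $P$ monic of degree $a$, set $P^*(X)=X^aP(X+X^{-1})$. An element of
$\Sp_{2a}$ has \emph{type} $P$ if its characteristic polynomial is $P^*$. An
element of $\OO_{2a+2}$ of determinant $-1$ has \emph{type} $P$ if its
characteristic polynomial is $(X^2-1)P^*$. The type of a rational element of
finite order lies in the finite set $\K_a$ of monic $P\in\Z[x]$ of degree $a$
with all roots in $[-2,2]$.

Let $\chi$ denote the orbifold Euler characteristic of a group. For $P\in\K_a$
put
\[
\mm(P)=\sum_\delta \chi(\text{centralizer of }\delta),
\]
where $\delta$ runs over the conjugacy classes of finite order and type $P$ in
$\Gamma_a$. By Harder's theorem \cite{Har}, these are the masses of $\Sp_{2a}$ in
the sense of \cite{CT}. We have $\mm(1)=1$ and
\begin{equation}\label{zeta}
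\mm((x\pm2)^a)=\chi(\Gamma_a)=\zeta(-1)\zeta(-3)\cdots\zeta(1-2a).
\end{equation}

Assume $g\geq 3$ and $g\equiv 0,3\bmod 4$. Let $\mathcal{L}_g$ be the set of
classes of even unimodular lattices of signature $(2g+2,0)$ if $g\equiv3\bmod4$,
and of signature $(2g+1,1)$ if $g\equiv0\bmod4$. In the first case set
$\Gamma(L)=\OO(L)$. In the second, let $\Gamma(L)\subset\OO(L)$ be the subgroup
preserving each half of the light cone. For $P\in\K_g$ put
\[
\mt(P)=\sum_{L\in\mathcal{L}_g}\ \sum_\gamma
\chi(\text{centralizer of }\gamma\text{ in }\Gamma(L)),
\]
where $\gamma$ runs over the conjugacy classes of finite order and type $P$ in
$\Gamma(L)$. Our convention for resultants is
$\Res(Q,R)=\prod_{Q(y)=0}R(y)$.

\begin{theointro}\label{thm2}
Let $g$ be as above, and let $h$ be the multiple of $4$ in $\{g,g+1\}$. For all
$P\in\K_g$ we have
\[
2^{h+1}\,\mt(P)=\sum_{QR=P}(-1)^{b(b+1)/2}\,\Res(Q,R)\,\mm(Q)\,\mm(R),
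\]
where $(Q,R)$ runs over ordered pairs of monic polynomials in $\Z[x]$ and
$b=\deg R$.
\end{theointro}

\noindent\textbf{The strategy.} The pairs $(P,1)$ and $(1,P)$ both contribute
$\mm(P)$. For $P$ of degree $7$ or $8$ we thus have
\begin{equation}\label{rec}
\mm(P)=256\,\mt(P)-\frac12\sum_{\substack{QR=P\\ Q,R\neq1}}
(-1)^{b(b+1)/2}\,\Res(Q,R)\,\mm(Q)\,\mm(R).
\end{equation}
Only three lattices are involved, as
$\mathcal{L}_7=\{\mathrm{E}_8^2,\mathrm{E}_{16}\}$ and
$\mathcal{L}_8=\{\II_{17,1}\}$. For each of them $\Gamma(L)$ contains a Coxeter
group with index at most $2$. This gives a closed formula for $\mt(P)$ in
\S\ref{sec2}. We prove Theorem \ref{thm2} in \S\ref{sec3} and deduce Theorem
\ref{thm1} in \S\ref{sec4}.

\medskip
\noindent\textbf{Two simple examples.} Take $g=3$ and $P=(x-2)^2(x+2)$. The
elements of type $P$ in $\OO(\mathrm{E}_8)$ are the $37800$ products of three
orthogonal reflections, so $\mt(P)=1/18432$. We obtain
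\[
\mm(P)=16\,\mt(P)+16\,\chi(\Gamma_2)\chi(\Gamma_1)=31/17280.
\]
Now take $g=8$ and $P^*=\Phi_{17}$. In Proposition \ref{cox} only the two
subdiagrams $\mathrm{A}_{16}\mathrm{A}_1$ contribute, and $\mt(P)=1/34$. Hence
$\mm(P)=2^8/34$. This agrees with the classical count: $\Gamma_8$ has $2^8$
classes of elements of order $17$, with centralizers of order $34$.

\subsection{Earlier work and scope}

Theorem \ref{thm2} is a case of twisted endoscopy for $\SO_{2g+2}$, for which see
\cite[\S1.2]{Art} and \cite{BWW}. Its proof adapts the stabilization of singular
elliptic terms by Kottwitz \cite{Ko1,Ko2} and Labesse \cite{Lab}. As in Li's work
\cite{Li}, groups of types $\mathrm{B}$ and $\mathrm{C}$ are compared through
Gross's measures. The deep input is the twisted fundamental lemma. It already
underlies Arthur's classification, on which both proofs of Theorem \ref{thm1}
depend.

Gross and Pollack \cite{GP} had the idea of recovering orbital integrals from a
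compact form of the group. Chenevier and Renard \cite{CR} counted cusp forms by
means of definite lattices, and we treat $\SO_{16}$ by their method. Chenevier
\cite{Che} computed the distribution of characteristic polynomials, for both
determinants, for the definite even unimodular lattices of rank $\leq24$. He
announced there joint work with Ta\"ibi applying it to the counting of cusp forms,
which may well overlap with the definite case of Theorem \ref{thm2}. We know of no
earlier statement of the identity, or use of $\II_{17,1}$ for this problem.

No result of \cite{CT} is used below. We do quote the masses in rank $\leq6$ from
\cite{Ta1}, whereas \cite{CT} recomputes them. The theorem of \cite{CT} also comes
with a computer implementation. Here the new steps are explicit finite sums of
rational numbers, but we have not programmed them or compared them with the tables
of \cite{CT}. The classification results of \cite{CT} in small weight are not
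considered.

\section{Orthogonal masses and reflection groups}\label{sec2}

\subsection{Definite lattices}\label{definite}

For $g=7$, the number $\mt(P)$ is the sum of the proportions of elements of type
$P$ in the two finite groups
\[
\OO(\mathrm{E}_{16})=\mathrm{W}(\mathrm{D}_{16}),\qquad
\OO(\mathrm{E}_8^2)=\mathrm{W}(\mathrm{E}_8)^2\rtimes\Z/2 .
\]
The distribution of characteristic polynomials in a Weyl group is classical
\cite{Car}. It is given by cycle types in type $\mathrm{A}$, by signed cycle types
in type $\mathrm{D}$, and by Carter's tables in type $\mathrm{E}$. On the coset of
$W\times W$ which exchanges two copies of a root system, the characteristic
polynomial is $f(X^2)$, with $f$ distributed as in $W$.

\subsection{The lattice $\II_{17,1}$}

By Vinberg \cite{Vin} (see also \cite[Ch.~27]{CS}), we have
$\Gamma(\II_{17,1})=W\rtimes\{1,\sigma\}$. Here $W$ is the Coxeter group whose
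simply laced diagram is a path $v_1,\dots,v_{17}$ with two more vertices, one
joined to $v_3$ and one to $v_{15}$, and $\sigma$ is the symmetry of this diagram.
A set $J$ of vertices is \emph{spherical} if it generates a finite subgroup
$W_J$. We write $\R J$ for the span of the corresponding roots.

\begin{prop}\label{cox}
For $P\in\K_8$ we have
\[
\mt(P)=\frac12\sum_{\alpha\in\{1,\sigma\}}\
\sum_{\substack{J\text{ spherical}\\ \alpha J=J}}\frac1{|W_J|}
\sum_{\substack{w\in W_J\\ w\alpha\text{ of type }P}}
(-1)^{\dim(\R J)^{w\alpha}} .
\]
\end{prop}

\begin{proof}
The group $\Gamma=\Gamma(\II_{17,1})$ acts properly and cocompactly on the Davis
complex of $W$, which is a $\mathrm{CAT}(0)$ space \cite[Ch.~7 and 12]{Dav}. Its
cells are indexed by the cosets $wW_J$ with $J$ spherical. The cell of $W_J$ is a
polytope in $\R J$. Its stabilizer consists of the $w\alpha$ with $w\in W_J$ and
$\alpha J=J$, acting linearly.

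The fixed set of an element $\gamma$ of finite order is contractible. It is
divided into the cells $e^\gamma$, for $e$ a cell stable under $\gamma$. Its
centralizer $Z$ therefore satisfies
$\chi(Z)=\sum_{e\bmod Z}(-1)^{\dim e^\gamma}/|Z_e|$. Summing over $\gamma$, and
counting the pairs $(\gamma,e)$ by $e$ first, we get
\[
\mt(P)=\sum_{e\bmod\Gamma}\frac1{|\Gamma_e|}
\sum_{\gamma\in\Gamma_e\text{ of type }P}(-1)^{\dim e^\gamma}.
\]
This is the stated formula.
\end{proof}

The innermost sums are known by \S\ref{definite}. Indeed, put
$V=\II_{17,1}\otimes\R$. As $W_J$ acts trivially on $V/\R J$, we have
\[
\det(X-w\alpha\,|\,V)=\det(X-w\alpha\,|\,\R J)\,
\frac{\det(X-\alpha\,|\,V)}{\det(X-\alpha\,|\,\R J)} .
\]
The only relation among the $19$ roots equates the isotropic vectors of the two
affine $\mathrm{E}_8$ subdiagrams. It is antisymmetric under $\sigma$, so
$\det(X-\sigma\,|\,V)=(X-1)^{10}(X+1)^8$. If $\sigma J=J$, then $\sigma$ exchanges
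the components of $J$ in pairs, except for the one containing $v_9$, if any. That
component has type $\mathrm{A}_n$, and on its span
$\mathrm{W}(\mathrm{A}_n)\sigma=-\mathrm{W}(\mathrm{A}_n)$. There are fewer than
$2^{19}+2^{10}$ pairs $(J,\alpha)$, and isomorphic pairs contribute equally.

\section{Proof of the mass identity}\label{sec3}

We first write both kinds of masses as Euler products (\S\ref{euler}). The
fundamental lemma compares these products up to constants of modulus $1$
(\S\ref{compare}). We then find the constants from the non-existence of certain
lattices of rank $3$ and $4$ (\S\ref{signs}).

\subsection{Notation and known results}\label{known}

Fix $L\in\mathcal{L}_g$ and put $V=L\otimes\Q$. The set $\mathcal{L}_g$ is a
single genus, and each $L_p$ is a sum of hyperbolic planes. Let $G=\SO(V)$,
$\Gt=\OO(V)\smallsetminus G$ and $\Gb=G/\{\pm1\}$. The points of $\Gb$ over a field
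are the proper similitudes modulo scalars, and $\Gb$ acts on $\Gt$ by conjugation.
\emph{Classes in $\Gt$ are always taken for this action.} As $\gamma\in\Gt$
commutes with itself, allowing improper similitudes gives the same classes.

Fix $P\in\K_g$. Let $\Lambda$ be the set of $n\geq1$ with $\Phi_n\mid P^*$. Put
$N=2\prod_{n\in\Lambda}n$. A semisimple $\gamma\in\Gt$ of type $P$ decomposes $V$
as the orthogonal sum of the spaces $V_n(\gamma)=\ker\Phi_n(\gamma)$, for
$n\in\Lambda\cup\{1,2\}$. The spaces $V_1,V_2$ have odd dimensions $2i+1$, $2j+1$.
For $n\geq3$, the space $V_n$ is hermitian over $\Q(\zeta_n)$. The class of
$\gamma$ is determined by these spaces up to a common scaling, and its centralizer
in $\Gb$ is
\[
I_\gamma=\SO(V_1)\times\SO(V_2)\times\textstyle\prod_{n\geq3}\mathrm{U}(V_n).
\]
For a semisimple $\delta\in\Sp_{2g}$ of type $P$, the centralizer $I_\delta$ has
the same shape, with $\Sp_{2i}\times\Sp_{2j}$ in place of the first two factors.

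\subsubsection*{Measures}
Let $I$ be such a centralizer and $M$ its motive \cite{Gro}. We give $I(\R)$ the
Euler--Poincar\'e measure. We give $I(\Q_p)$ Gross's measure
$\mathrm{L}_p(M^\vee(1))|\omega_I|$, multiplied by the Kottwitz sign.
Hyperspecial subgroups then have volume $1$. By \cite[Thm.~9.9]{Gro} (see also
\cite[\S3.2]{Ta1}),
\begin{equation}\label{vol}
\operatorname{vol}(I(\Q)\backslash I(\A))=2^{-g}\,d(I)\,\tau(I)\,\mathrm{L}(M).
\end{equation}
Here $\tau$ is the Tamagawa number, and $d(I)$ is the index of the real Weyl group
of a compact maximal torus in its complex Weyl group. Inner forms have the same
motive, and so do $\SO_{2i+1}$ and $\Sp_{2i}$. Hence $\mathrm{L}(M)$ depends only
on $P$, and we denote it by $\ell(P)$. On the symplectic side all this makes sense
in any degree, and $\ell(QR)=\ell(Q)\ell(R)$ for coprime $Q,R$.

We write $\OO_\gamma$ and $\OO_\delta$ for the orbital integrals of the
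characteristic functions of $\Gt(\Z_p)$ and $\Sp_{2a}(\Z_p)$. The groups
$\Gb(\Z_p)$ and $\Sp_{2a}(\Z_p)$ have volume $1$.

\subsubsection*{Germs}
Let $I$ be one of these centralizers over $\Q_p$. Let $T\subset I$ be an elliptic
maximal torus with a Haar measure, and let $\varphi\in C_c^\infty(I(\Q_p))$. For
small regular $Y\in\operatorname{Lie}T$, the stable orbital integral of $\varphi$
at $\exp Y$ is a finite sum of homogeneous functions of $Y$ (Shalika).
\begin{itemize}
\item[(G)] The term of degree $0$ is $C\varphi(1)$, where $C\neq0$ depends only on
$T$ and $P$.
\end{itemize}
Indeed, $C$ is a product over the factors of $I$. The general linear factors are
the same for all $I$. Any other factor has compact center. If its torus has volume
$1$, its constant is
\[
\frac{|\mathrm{H}^1(T)|}{|\mathrm{H}^1(I)|}\cdot
\frac{\text{our measure}}{\text{Euler--Poincar\'e measure}}
=|\mathrm{H}^1(T)|\,\mathrm{L}_p(M),
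\]
by Rogawski's formula (\cite{Rog}, \cite[\S3]{Ko2}) and \cite[Thm.~8.1]{Gro}.

\subsubsection*{Transfer factors}
For $a+b=g$, the group $H=\Sp_{2a}\times\Sp_{2b}$ is endoscopic for $\Gt$. The
datum is given by $\operatorname{diag}(1^{2a+1},(-1)^{2b+1})$ in
$\OO_{2g+2}(\mathbb{C})$, with trivial quadratic characters \cite[\S1.2]{Art}. An
element $\delta\in H$ of type $(Q,R)$ matches the $\gamma\in\Gt$ of type $QR$. We
call them \emph{regular} if $(X^2-1)Q^*R^*$ is separable.

For regular matching pairs, let $\Delta_v(\delta,\gamma)$ be the transfer factor
of \cite{KS} without the term $\Delta_{\mathrm{IV}}$. It has modulus $1$. We
normalize $\Delta_p$ by $\Gt(\Z_p)$ as in \cite[I.6]{MW}. We normalize
$\Delta_\infty$ so that $\prod_v\Delta_v=1$ on all rational pairs, which is
possible by \cite[\S7.3]{KS}. We need three properties.

\begin{itemize}
\item[(T1)] $\Delta_v(\delta,\gamma)$ depends only on the stable class of $\delta$
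and the class of $\gamma$. If $\gamma,\gamma'$ match $\delta$ and have isometric
fixed lines, then $\Delta_p(\delta,\gamma')/\Delta_p(\delta,\gamma)$ is the ratio
of the Hasse invariants of $\ker R^*(\gamma')$ and $\ker R^*(\gamma)$.
\end{itemize}
This is \cite[Thm.~5.1.D]{KS}. The centralizer of $\gamma$ in $G$ is
$T\times\{\pm1\}$, with $T$ a unitary torus. The endoscopic character is trivial
on $\mathrm{H}^1(\{\pm1\})$, which accounts for similitudes. On $\mathrm{H}^1(T)$
it is the product of the norm residue characters of the factors belonging to $R$.
Finally, changing the discriminant of a hermitian space over a $p$-adic field
changes the Hasse invariant of the underlying quadratic space, and not its
discriminant \cite[Thm.~2.7]{Mil}.

\begin{itemize}
\item[(T2)] Let $V=E\perp D_1\perp D_2$ with $D_1,D_2$ lines, and let $\theta$ be
the reflection which is $-1$ on $D_2$. Let $T\subset\SO(E)$ be a maximal torus,
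embedded over $\Q$ in $H$ with the same weights $z_1^{\pm1},\dots,z_g^{\pm1}$.
Then for regular $z\in T(\Q_v)$,
\[
\Delta_v(z,z\theta)=u_v\,\xi_v(z)\textstyle\prod_\beta\chi_{\beta,v}(\beta(z)-1).
\]
Here $u_v$ is a constant, equal to $1$ for almost all $v$, and $\xi$ is a
character of $T(\A)/T(\Q)$. The product is over the Galois orbits of the
$\beta=z_r^{\pm1}z_s^{\pm1}$ with $r\leq a<s$. The $\chi_\beta$ are id\`ele class
characters forming global $\chi$-data.
\end{itemize}
This is the definition \cite[\S\S4.2--4.4]{KS}, taken with global auxiliary data.
Along this family $\Delta_{\mathrm I}$ is constant and $\Delta_{\mathrm{III}}$ is
a constant times a character. All restricted roots have type $R_1$. Those not
coming from $H$ are the $\beta$, and they give $\Delta_{\mathrm{II}}$.

\begin{itemize}
\item[(T3)] For every prime $p$ and every regular $\delta\in H(\Q_p)$ of type
$(Q,R)$,
\[
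\sum_{\delta'}\OO_{\delta'}
=|\Res(Q,R)|_p\sum_\gamma\Delta_p(\delta,\gamma)\,\OO_\gamma .
\]
The sums are over the classes of types $(Q,R)$ and $QR$, with the same measure on
all centralizers.
\end{itemize}
This is the twisted fundamental lemma of Ng\^o and Waldspurger, which holds in all
residual characteristics by \cite{LMW,LW}. The resultant is
$\Delta_{\mathrm{IV}}$. Conjugating by $\Gb$ rather than $G$ absorbs the factor
$|2|_p/2$ in the normalization of \cite{LW}, because the image of $G(\Z_p)$ in
$\Gb(\Z_p)$ has index $2/|2|_p$.

\subsection{Masses as Euler products}\label{euler}

An element of finite order of $\Gamma(L)$ has $V_n$ positive definite for all
$n\neq1$, since in the Lorentzian case it fixes a vector of negative norm. This
condition defines a single real class of type $P$, which we call
\emph{admissible}.

\begin{lemm}
There is an admissible semisimple $\gamma_0\in\Gt(\Q)$ of type $P$.
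\end{lemm}

\begin{proof}
Choose positive definite spaces $V_n$ of the required dimensions for $n\neq1$.
Choose $V_1$ so that the sum $V'$ has the signature and discriminant of $V$. Then
$V'_p\not\simeq V_p$ for an even number of primes $p$. At such a prime, some $V_n$
with $n\in\Lambda$ has a second local form, with the same discriminant and the
opposite Hasse invariant. Otherwise $V_1,V_2$ would be lines and the other $V_n$
hyperbolic, so that $V'_p$ would be split. Every $V_n$ with $n\in\Lambda$ has such
a second form at an auxiliary prime $q\equiv-1\bmod N$. For each of the primes
$p$, modify a suitable $V_n$ at $p$ and $q$. The new sum is isometric to $V$.
\end{proof}

Let $\gamma\in\Gt(\Q_p)$ be semisimple of type $P$. Scale the form so that
$V_1(\gamma)$ and $V_1(\gamma_0)$ have the same discriminant. The same then holds
for every $V_n$. Let $\epsilon_n(\gamma)=\pm1$ be the ratio of the Hasse invariants
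of $V_n(\gamma)$ and $V_n(\gamma_0)$. For a coprime factorization $P=QR$ put
\[
\kappa_R(\gamma)=\prod_{\Phi_n\mid R^*}\epsilon_n(\gamma),\qquad
o_p(Q,R)=\sum_\gamma\kappa_R(\gamma)\,\OO_\gamma,\qquad
s_p(P)=\sum_\delta\OO_\delta .
\]
The sums are over the semisimple classes of type $P$ in $\Gt(\Q_p)$ and
$\Sp_{2g}(\Q_p)$. The sum of the $V_n(\gamma)$ is split, so $\kappa_Q=\kappa_R$
and
\begin{equation}\label{sym}
o_p(Q,R)=o_p(R,Q).
\end{equation}

Suppose $p\nmid N$. A unimodular lattice stable under $\gamma$ or $\delta$ is then
the sum of its intersections with the $V_n$. These are unimodular lattices over
unramified rings, unique up to a common scaling. So each of the two sums has a
single nonzero term, with orbital integral $1$. We denote by $\gamma_p$ the class
that contributes to $o_p$. It is the class of $\gamma_0$ for almost all $p$.

\begin{prop}\label{prod}
We have $\mm(P)=\ell(P)\prod_p s_p(P)$, in any degree. For $P\in\K_g$ we have
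\[
2^{h+1}\,\mt(P)=\ell(P)\sum_{\substack{QR=P\\ \text{coprime}}}\ \prod_p o_p(Q,R).
\]
\end{prop}

\begin{proof}
Sorting integral classes by rational class gives
\[
\mm(P)=\sum_\delta\operatorname{vol}(I_\delta(\Q)\backslash I_\delta(\A))
\prod_p\OO_\delta .
\]
Let $u$ be the number of $n\geq3$ in $\Lambda$, so that $\tau(I_\delta)=2^u$. Fix
the classes at all primes. By Landherr's theorem, this prescribes for each
$n\geq3$ the parity of the total negative index of $V_n$ over the real places.
Each real class with these $u$ parities comes from exactly one rational class. We
have $d(\mathrm{U}(r,s))=\binom{r+s}{r}$ and $d(\Sp_{2i})=2^i$. The sum of
$d(I_\delta)$ over these real classes is therefore $2^{g-u}$, and \eqref{vol}
gives the first formula.

Consider the same adelic sum over the admissible classes in $\Gt(\Q)$. The double
quotient $\Gb(\Q)\backslash\Gb(\A_f)/\Gb(\widehat\Z)$ is $\mathcal{L}_g$, with
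stabilizers $\SO(L)/\{\pm1\}$. The sum thus equals $4\,\mt(P)$ in the definite
case and $2\,\mt(P)$ in the Lorentzian case. In both cases this is
$2^{h+1-g}\,\mt(P)$.

Each $I_\gamma(\R)$ is compact up to a factor $\SO(2i,1)$, so $d(I_\gamma)=1$.
Moreover $\tau(I_\gamma)=2^{|\Lambda|}$. All volumes are therefore
$2^{|\Lambda|-g}\ell(P)$. Consider a family of local classes, almost all equal to
that of $\gamma_0$. By the theorems of Hasse--Minkowski and Landherr, it comes
from an admissible rational class exactly when $\prod_p\epsilon_n=1$ for all
$n\in\Lambda$, and this class is then unique. The characteristic function of this
condition is $2^{-|\Lambda|}\sum_{(Q,R)}\prod_p\kappa_R$. The second formula
follows.
\end{proof}

\subsection{Comparison of the local factors}\label{compare}

Choose a maximal $\Q$-torus $T\subset I_{\gamma_0}$ which is compact over $\R$ and
elliptic at all $p\mid N$. It exists by weak approximation \cite[\S7.1]{PR}. It
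fixes a line $D_1\subset V_1$ and a line $D_2\subset V_2$. In the notation of
(T2), we have $\gamma_0=z_0\theta$ with $z_0\in T(\Q)$.

The space $E$ is free of rank one over a CM algebra, and $T$ is the group of
elements of norm $1$. A coprime factorization $P=QR$ splits $E$ into two
orthogonal parts. Multiplying the bilinear form by an invertible imaginary element
makes both parts symplectic. This embeds $T$ in $H$, and $z_0$ has type $(Q,R)$.

Write $\Delta_v(z)=\Delta_v(z,z\theta)$. Since $Q$ and $R$ are coprime, no $\beta$
in (T2) takes the value $1$ at $z_0$. So $\Delta_v$ extends continuously to $z_0$.
By (T2), the product $\prod_v\Delta_v(z)$ equals $\prod_v u_v$ both at $z_0$ and
at regular rational points. Hence
\begin{equation}\label{pf}
\textstyle\prod_v\Delta_v(z_0)=1.
\end{equation}

\begin{lemm}\label{finite}
For every prime $p$ we have
$s_p(Q)\,s_p(R)=\Delta_p(z_0)\,|\Res(Q,R)|_p\,o_p(Q,R)$.
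\end{lemm}

\begin{proof}
Let $z\in T(\Q_p)$ be regular and close to $z_0$, and let $\gamma$ match $z$.
Replacing each eigenvalue of $\gamma$ by the nearby root of unity gives a
semisimple $\gamma'\in\Gt(\Q_p)$ of type $P$. By (T1) and local constancy,
$\Delta_p(z,\gamma)=\Delta_p(z_0)\kappa_R(\gamma')$. So (T3) reads
\begin{equation}\label{near}
\sum_{\delta}\OO_{\delta}
=\Delta_p(z_0)\,|\Res(Q,R)|_p\sum_\gamma\kappa_R(\gamma')\,\OO_\gamma,
\end{equation}
where $\delta$ runs over the classes in the stable class of $z$.

Suppose $p\mid N$. The classes $\gamma$ with given $\gamma'$ are those of the
$t\gamma'$, where $t$ runs over the $I_{\gamma'}(\Q_p)$-classes in the stable class
corresponding to $z/z_0$. Every $\gamma'$ occurs, since an elliptic torus
transfers to all inner forms \cite[\S10]{Ko1}. By Harish-Chandra descent,
$\OO_{t\gamma'}$ is the orbital integral at $t$ of a function $\varphi$ on
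$I_{\gamma'}(\Q_p)$ with $\varphi(1)=\OO_{\gamma'}$. By (G), the last sum in
\eqref{near} has degree $0$ term $C\,o_p(Q,R)$. In the same way, the left-hand
side has degree $0$ term $C\,s_p(Q)s_p(R)$, with the same $C$. This proves the
lemma for $p\mid N$.

Suppose $p\nmid N$. The resultant is a unit, and we must show that
$\Delta_p(z_0)\kappa_R(\gamma_p)=1$. If $\gamma$ preserves $L_p$, so does
$\gamma'$, which is a limit of powers of $\gamma$. Hence
$\kappa_R(\gamma')=\kappa_R(\gamma_p)$ in every nonzero term of \eqref{near}.

The left-hand side of \eqref{near} is positive, because every monic
$F\in\Z_p[x]$ is the type of an integral symplectic element. Indeed, $\Z_p[x]/F$
has a unimodular symmetric form for which $x$ is self-adjoint, and we may take
$\left(\begin{smallmatrix}x&-1\\1&0\end{smallmatrix}\right)$ acting on
$(\Z_p[x]/F)^2$. So $\Delta_p(z_0)\kappa_R(\gamma_p)$ is positive, and it has
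modulus $1$.
\end{proof}

\begin{lemm}\label{real}
We have $\Delta_\infty(z_0)=c_b\operatorname{sign}\Res(Q,R)$, where $c_b$ has
modulus $1$ and depends only on $g$ and $b=\deg R$.
\end{lemm}

\begin{proof}
The group $T(\R)=\mathrm{U}(1)^g$ rotates $g$ orthogonal positive planes, and
$D_2$ is a positive line. This configuration, with orientations of the planes, is
unique up to isometry. So the function $\Delta_\infty(z)$ on $\mathrm{U}(1)^g$
does not depend on $P$ or $T$, and it is invariant under each
$z_r\mapsto z_r^{-1}$.

At the real place, each $\chi_\beta$ is an odd power of $w\mapsto w/|w|$. Put
$x_r=z_r+z_r^{-1}$. On the unit circle we have
\[
(w-1)^2/|w-1|^2=-w,\qquad (z_rz_s-1)(z_r/z_s-1)=z_r(x_r-x_s).
\]
By (T2), $\Delta_\infty(z)$ is therefore the product of a constant, a character of
$\mathrm{U}(1)^g$ and the sign of $\prod_{r\leq a<s}(x_r-x_s)$. The invariance
forces this character to be trivial.
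\end{proof}

The two lemmas, \eqref{pf} and the product formula for absolute values give
\[
\prod_p o_p(Q,R)=c_b\Res(Q,R)\prod_p s_p(Q)s_p(R).
\]
Pairs which are not coprime have resultant $0$. Proposition \ref{prod} thus
becomes
\begin{equation}\label{almost}
2^{h+1}\,\mt(P)=\sum_{QR=P}c_{\deg R}\,\Res(Q,R)\,\mm(Q)\,\mm(R).
\end{equation}
By \eqref{sym}, the terms indexed by $(Q,R)$ and $(R,Q)$ are equal.

\subsection{Determination of the constants}\label{signs}

It remains to prove $c_b=(-1)^{b(b+1)/2}$. We use two elementary facts. First, if
$\Res(Q,R)=\pm1$ then $\mm(QR)=\mm(Q)\mm(R)$, because a lattice with an
automorphism of type $QR$ splits accordingly. Second, $\mm(x-1)$ and $\mm(x^2-3)$
are positive. Indeed, these types have finite centralizers. They are realized by
an element $\rho\in\Gamma_1$ of order $6$, and by the element
$(y,y')\mapsto(y',\rho y)$ of $\Gamma_2$.

\smallskip
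\emph{Step 1: $c_0=1$.} Take $P=(x+2)^g$. The orthogonal centralizers are finite,
so $\mt(P)\geq0$. By \eqref{zeta}, $\mm(P)$ has sign $(-1)^{g(g+1)/2}=1$. Formula
\eqref{almost} reads $2^h\,\mt(P)=c_0\,\mm(P)$, and $|c_0|=1$.

\smallskip
\emph{Step 2: $c_1=-1$.} Take $P=(x-2)^{g-1}(x-1)$, and suppose that
$\gamma\in\Gamma(L)$ has finite order and type $P$. The orthogonal complement $B$
of $L^\gamma$ in $L$ is even and positive definite of rank $3$. On $B$, the
characteristic polynomial of $\gamma$ is $X^3+1$. The dual lattice $B^\sharp$ is
the projection of $L$, so $(1-\gamma)B^\sharp\subset B$. Hence $\det B$ divides
$2$, whereas Hermite's bound gives $\det B\geq4$. Thus $\mt(P)=0$. As
$\Res((x-2)^{g-1},x-1)=1$, Formula \eqref{almost} gives $c_0+c_1=0$.

\smallskip
\emph{Step 3: $c_{b+2}=-c_b$.} Take $P=(x^2-3)P'$ with
$P'=(x-2)^{g-2-b}(x+2)^b$. We have $(x^2-3)^*=\Phi_{12}$ and
$\Phi_{12}(\pm1)=1$. An element of finite order and type $P$ in $\Gamma(L)$ would
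therefore split off a positive definite even unimodular lattice of rank $4$. There
is no such lattice, so $\mt(P)=0$. Dividing \eqref{almost} by $\mm(x^2-3)$, we
obtain
\[
\sum_{QR=P'}(c_{\deg R}+c_{\deg R+2})\,\Res(Q,R)\,\mm(Q)\,\mm(R)=0,
\]
where again the terms $(Q,R)$ and $(R,Q)$ are equal. For $b=0$ there are only two
terms, so $c_0+c_2=c_{g-2}+c_g=0$. For $0<b<g-2$, the only terms left are then
$((x-2)^{g-2-b},(x+2)^b)$ and its transpose. By \eqref{zeta} we get
$c_b+c_{b+2}=0$. This completes the proof of Theorem \ref{thm2}. \qed

\section{Siegel cusp forms of genus at most $8$}\label{sec4}

\subsection{Known reductions}

Consider the level $1$ self-dual regular algebraic cuspidal representations of
$\mathrm{PGL}_n$ over $\Q$. Let $\No_n$ and $\Ns_n$ be the numbers of orthogonal
and of symplectic ones, as functions of the infinitesimal character. As in
\cite{Ta1}, the eigenvalue $0$ may be double when $4\mid n$. We have $\No_n=0$ for
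$n\equiv2\bmod4$. Let $\mathrm{V}_\lambda$ denote the irreducible representation
of highest weight $\lambda$.

The following results predate \cite{CT}. They rest on \cite{Art} and \cite{AMR}.
The polynomials in (A)--(C) are explicit sums over Arthur parameters, given in the
references.

\begin{itemize}
\item[(A)] For $k_g>g$, $\dim\mathrm{S}_{\uk}(\Gamma_g)$ is a polynomial in values
of the $\No_n$ with $n\leq2g+1$ and the $\Ns_n$ with $n\leq g$
(\cite[Ch.~9]{CR}, \cite[\S5]{Ta1}).

\item[(B)] For a dominant weight $\lambda$ of $\Sp_{2g}$, we have
\[
\sum_{P\in\K_g}\mm(P)\operatorname{tr}(P\,|\,\mathrm{V}_\lambda)+\Pi
=(-1)^{g(g+1)/2}\,2^g\,\No_{2g+1}(\lambda+\rho)+\Psi .
\]
The trace is taken at any element of type $P$. The parabolic term $\Pi$ is
explicit in the masses of $\mathrm{PGL}_2$ and the $\mm(Q)$ with $\deg Q<g$. The
term $\Psi$ is a polynomial in values of the $\No_n$ with $n\leq2g$ and the
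$\Ns_n$ with $n\leq g$ \cite[\S\S3.3 and 4]{Ta1}.

\item[(C)] For a dominant weight $\lambda$ of $\SO_{16}$, we have
\[
\sum_{L\in\mathcal{L}_7}\dim\mathrm{V}_\lambda^{\SO(L)}
=e\,\No_{16}(\lambda+\rho)+\Psi'.
\]
Here $e=2$ if $\lambda_8=0$, and $e=1$ otherwise. The term $\Psi'$ is a polynomial
in values of the $\No_n$ with $n\leq15$ and the $\Ns_n$ with $n\leq8$
(\cite[\S8.5]{CL}, \cite{Ta2}).

\item[(D)] The masses of the split classical groups of rank $\leq6$ are determined
in \cite{Ta1}. So are the $\No_n$ for $n\leq13$ and the $\Ns_n$ for $n\leq12$.
\end{itemize}

\subsection{Proof of Theorem \ref{thm1}}

Section \ref{sec2} gives $\mt(P)$ on $\K_7$ and $\K_8$. Starting from (D), Formula
\eqref{rec} gives $\mm(P)$ on $\K_7$, and then on $\K_8$.

By (B) for $g=7$ we obtain $\No_{15}$. The left-hand side of (C) is a sum of
averages of a character over two finite groups. Both lattices have reflections, so
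we may replace this character by its mean with its outer twist. That mean depends
only on the characteristic polynomial, and \S\ref{definite} evaluates the
averages. So (C) gives $\No_{16}$, and (B) for $g=8$ gives $\No_{17}$.

We now have explicit formulas, valid in every weight, for the $\No_n$ with
$n\leq17$ and the $\Ns_n$ with $n\leq8$. Substituting them in (A) proves the
theorem. \qed

\end{document}
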